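# Trigonometric solutions of the commutativity equations: the identity field and the planar classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alkadhem and Feigin proved that a solution of $F_iF_j=F_jF_i$ has an identity field $e$ under two non-degeneracy assumptions. They checked, case by case, that the known trigonometric solutions have $e=c_0\nabla\log H$ with $H$ a trigonometric polynomial. We remove both assumptions for all trigonometric solutions whose vectors span the space. We prove $e=c_0\nabla\log H$ for a general class of configurations in any dimension, and show that it fails for some other solutions. We also classify the trigonometric lattice solutions in the plane.

## 1. Introduction

### Setting

Let $V=\mathbb C^N$ carry the standard bilinear form. Write $\alpha(x)=(\alpha,x)$ and $|\alpha|^2=(\alpha,\alpha)$, and let $[\alpha]$ be the operator $v\mapsto\alpha(v)\alpha$.

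For a function $F$, considered modulo quadratic polynomials, put $L_u=\sum u^kF_k$, where $(F_k)_{ij}=F_{ijk}$. We call $F$ a *solution* if the $L_u$ commute at every point. The product $u*v=L_uv$ is then commutative and associative. An *identity field* is a meromorphic vector field $e$ with $L_e=I$. If it exists, $F$ satisfies the WDVV equations with metric $\sum e^kF_k=I$.

Let $f'''=\cot$. We call $F$ *trigonometric* if it is a finite sum
$$F=\sum_\nu c_\nu f(\alpha_\nu(x)-s_\nu)+Q(x),\qquad \deg Q\le3 .$$
Then
$$L_u=\sum_\nu c_\nu\,\alpha_\nu(u)\cot(\alpha_\nu(x)-s_\nu)\,[\alpha_\nu]+T_u \tag{1}$$
with $T$ constant. Using $n\cot nz=\sum_{k=0}^{n-1}\cot(z+\pi k/n)$, we always take (1) to be *reduced*. This means that all $c_\nu\neq0$, rationally proportional $\alpha_\nu$ are equal, and terms with equal $\alpha_\nu$ have $s_\nu$ distinct modulo $\pi$. The $\alpha_\nu$ are the *normals*, and the hyperplanes $\alpha_\nu(x)\in s_\nu+\pi\mathbb Z$ are the *mirrors*.

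A trigonometric $F$ is:

- *pure* if $F=\sum_{\alpha\in\mathcal A}c_\alpha f(\alpha(x))$, with $c_\alpha\ne0$ and $\mathcal A\cap-\mathcal A=\emptyset$;
- *of lattice type* if the normals lie in a lattice $\Lambda$ generated by a basis of $V$;
- *irreducible* if the normals span $V$ and do not lie in $V_1\cup V_2$ for a non-trivial orthogonal decomposition $V=V_1\oplus V_2$.

For pure $F$, every direction of $\mathcal A$ occurs among the normals, because the largest of several commensurable vectors has a pole of its own.

### Known results

The best results I know are due to Alkadhem and Feigin [1].

1. A solution has an identity field if the matrix $(F_{i_0ij})_{i\ne i_0,\,j}$ has rank $N-1$ for some $i_0$, and some combination of the $F_k$ is invertible [1, Theorems 6.7, 7.2].
2. For the pure solutions of types $BC_N$, $F_4$, $G_2$ and their projections (see also [2, 3]),
$$e=c_0\nabla\log\Big(H_0+\sum\bar c_\alpha\sin^2\alpha(x)\Big)$$
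[1, Theorem 8.5]. The proof is case by case, and the authors note that they know no uniform one.

There are classifications for neighbouring problems: trigonometric $\vee$-systems with at most five vectors [4], and two-dimensional generalized Frobenius manifolds, which carry an Euler field [5]. We assume neither a bound on the number of vectors nor an Euler field.

### New results

**Theorem 1.**

(a) A solution has an identity at $x$ if and only if $F_1(x),\dots,F_N(x)$ are linearly independent.

(b) If a holomorphic solution on a connected domain has no identity field, then through a generic point passes a straight segment on which $\operatorname{Hess}F$ is constant.

(c) **Every trigonometric solution whose normals span $V$ has an identity field**, and so satisfies the WDVV equations.

Part (a) is elementary, and (c) is the main point. It needs no lattice and no condition on the multiplicities, shifts or cubic term. For pure solutions the spanning condition is also necessary.

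**Theorem 2.** Let $N\ge2$, and let $F$ be an irreducible pure solution with $\mathcal A\subset\Lambda$. Assume that

- **(D)** no $\alpha\in\mathcal A$ is divisible in $\Lambda$ by an integer $\ge3$,

and that one of the following holds:

- **(R)** $\mathcal A\subset\mathbb R^N$ and all $c_\alpha$ are real;
- **(C)** the form is non-degenerate on every line and plane spanned by vectors of $\mathcal A$, and $G_X:=\sum_{\alpha(X)\subset\pi\mathbb Z}c_\alpha[\alpha]\ne0$ for every codimension two intersection $X$ of mirrors.

Then $e=c_0\nabla\log H$ for a constant $c_0$ and an even trigonometric polynomial $H$.

Condition (D) is sharp. There is an irreducible pure solution satisfying (R), whose vectors are primitive or three times primitive, for which $e\ne c_0\nabla\log H$ for every constant $c_0$ and every meromorphic $H$.

Up to a common factor in the multiplicities, the hypotheses hold for the $F_4$ and $G_2$ solutions of [1] and their projections. They also hold for the real, and for the generic complex, members of the $BC_N$ family.

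Now let $N=2$, and let a subscript $0$ denote the traceless part of an operator. In the table, $p,q,y_j$ are affine functions, inner products refer to their gradients, $t,t'\in\mathbb C$, and $(j,k,l)$ runs over the cyclic permutations of $(1,2,3)$.

| Row | Functions $A_j$ | Conditions |
|---|---|---|
| 1 | $e^{iy_k}-e^{iy_l}$ | none |
| 2 | $\sin(p+q),\ \sin(p-q),\ \sin p\cos q,\ \cos p\sin q$ | $(p,q)=0$ |
| 3 | $\cos p-t,\ \cos q-t,\ \cos p-\cos q$ | $(p,p)=(q,q)$ |
| 4 | $\cos y_k-\cos y_l$ | all $(y_j,y_j)$ equal |
| 5 | $\sin(y_k-y_l)\,(\sin3y_j+t\sin y_j+t'\cos y_j)$ | $\sum y_j=0$, all $(y_j,y_j)$ equal |
| 6 | $\sin(p\pm q)\,(\cos(2p\mp q)+t),\ \cos p\sin q\,(\cos q+t)$ | $(p,q)=0$, $(q,q)=2(p,p)$ |

**Theorem 3.** An irreducible planar trigonometric $F$ of lattice type is a solution if and only if
$$d\operatorname{Hess}_0F=\sum_j\tau_j\,d\log A_j, \tag{2}$$
where $(A_j)$ is a row of the table, the $\tau_j$ are constant traceless symmetric operators with sum zero, and the normals to the zero lines of $A_j$ are eigenvectors of $\tau_j$. Any such data determine a unique trigonometric solution.

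Row 2 gives the $BC_2$ family of [3]. Row 5 with $t'=0$ and $t=0,-3$ gives the two known $G_2$ solutions. Row 5 with $t'=0$ and $t=-1,-2$, and row 3 with $t=-\frac12$, give pure solutions outside the list in [1].

Theorem 2 does not compute the coefficients of $H$, and I do not know whether the assumption "(R) or (C)" can be dropped. We prove Theorem 3 before Theorem 2, which uses it.

## 2. Proof of Theorem 1

Let $K_x=\{v:L_v(x)=0\}$. The next two lemmas do not use commutativity. The first is the classical relative nullity argument of Chern and Kuiper.

**Lemma 4.** On the open set where $\dim K_x$ is minimal, $\operatorname{Hess}F(x+tv)$ is constant for $v\in K_x$ and small $t$.

*Proof.* Let $v,v'$ be local sections of $K$, and let $a,b$ be constant vectors. Differentiating $F'''(v,v',b)=0$ along $a$ gives $F''''(v,v',a,b)=0$. Differentiating $F'''(v',a,b)=0$ along $v$ then gives $\partial_vv'\in K$. So $K$ is integrable with totally geodesic leaves. These are open pieces of affine subspaces, and $\operatorname{Hess}F$ is constant on them. ∎

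**Lemma 5.** Let $F$ be trigonometric. For $x$ outside a countable union of proper analytic subsets, $K_x$ is orthogonal to every normal.

*Proof.* Take $x$ as in Lemma 4 and $v\in K_x$. By analytic continuation,
$$\sum_\nu c_\nu\alpha_\nu(v)\cot\big(\alpha_\nu(x)-s_\nu+t\alpha_\nu(v)\big)[\alpha_\nu]+T_v=0$$
identically in $t$. Suppose $\alpha_\nu(v)\neq0$. The $\nu$-th term has infinitely many poles, and each must be a pole of another term. So some term $\mu\ne\nu$ shares two of them. Hence $r=\alpha_\mu(v)/\alpha_\nu(v)$ is rational, and
$$(\alpha_\mu-r\alpha_\nu)(x)\in s_\mu-rs_\nu+\pi(\mathbb Z+r\mathbb Z).$$
If $\alpha_\mu=r\alpha_\nu$, then $r=1$ and $s_\mu\equiv s_\nu \pmod\pi$, which is impossible since (1) is reduced. Thus $x$ lies on one of countably many fixed hyperplanes. ∎

*Proof of Theorem 1.* If $L_e=I$, then $L_ve=v$ for all $v$, so $K_x=0$.

Conversely, let $K_x=0$. Each joint eigenvalue $\chi\in V^*$ of the commuting operators $L_u$ has a common eigenvector $v$. Since $L_vu=\chi(u)v$, we have $\chi\ne0$. So $L_u$ is invertible for generic $u$. Put $e=L_u^{-1}u$. Then $L_uL_e=L_{u*e}=L_u$, so $L_e=I$. This proves (a).

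The identity is the unique solution of the linear system $L_e=I$, so it is rational in the $F_{ijk}$. Now (b) follows from Lemma 4, and (c) from Lemma 5. ∎

We will also use the known fact that the 1-form $(e,dx)$ is closed (see [5, §3]). Indeed, differentiating $L_e=I$ gives $(\partial_ae,b)=-F''''(e,e,a,b)$, which is symmetric in $a$ and $b$.

## 3. Proof of Theorem 3

We regard trigonometric polynomials as Laurent polynomials in the monomials $E^\gamma=e^{2i\gamma(x)}$, $\gamma\in\Lambda$. They are functions on the torus
$$\mathbb T=V/\{x:\Lambda(x)\subset\pi\mathbb Z\}.$$

We use two facts about the plane. First, the traceless symmetric operators with a given eigenvector $\beta$ form the line $\mathbb C[\beta]_0$, also when $\beta$ is isotropic. Second, two traceless operators commute if and only if they are linearly dependent. Hence $F$ is a solution exactly when the two components $\omega_1,\omega_2$ of $\Omega=d\operatorname{Hess}_0F$ satisfy $\omega_1\wedge\omega_2=0$.

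### 3.1. Sufficiency

The functions in each row span a space of dimension at most two. For rows 5 and 6 this is shown in §3.5. Since $\sum\tau_j=0$, the right side of (2) is pulled back from $\mathbb P^1$, so $\omega_1\wedge\omega_2=0$.

Each $A_j$ is an exponential times a product of sines, and
$$\operatorname{Hess}_0f(\beta(x)-s)=[\beta]_0\log\sin(\beta(x)-s)+\text{const}.$$
In isotropic coordinates, $\operatorname{Hess}_0Q$ has components $Q_{11},Q_{22}$. So every linear traceless symmetric matrix is $\operatorname{Hess}_0$ of a unique cubic form. Thus (2) has a trigonometric solution $F$. It is unique, since $dF_{11}$ and $dF_{22}$ contain all third derivatives.

### 3.2. The pencil

Let $F$ be an irreducible solution of lattice type. We use the Castelnuovo–de Franchis argument, as in the theory of multinets [6].

There are two independent non-orthogonal normals. The corresponding residues of $\Omega$ are independent, so $\omega_1,\omega_2$ are independent over $\mathbb C$. Hence $\omega_1=R\omega_2$ with $R$ a non-constant rational function on $\mathbb T$. Closedness gives $\omega_2=R'\,dR$ with $R'$ rational and $dR'\wedge dR=0$.

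By the Lüroth–Gordan theorem, a subfield of transcendence degree one of a rational function field over $\mathbb C$ has a single generator. So $\mathbb C(R,R')=\mathbb C(\rho)$, and $\Omega$ is the pull-back by $\rho$ of a rational form on $\mathbb P^1$. That form has only simple poles, because $\Omega$ is a linear combination of logarithmic differentials.

We obtain (2) with $j=1,\dots,m$, where:

- the $A_j$ are pairwise coprime members of a pencil of Laurent polynomials, any two of which span the pencil;
- the $\tau_j$ are non-zero, sum to zero and span a plane.

In particular $m\ge3$. If $m=3$, the $\tau_j$ are pairwise independent.

Each component of $A_j=0$ is a pole of $\Omega$ with residue proportional to $\tau_j$. It is therefore a mirror whose normal is an eigenvector of $\tau_j$. So $A_j$ is a monomial times at most two one-variable polynomials, in orthogonal directions.

Consequently the support of $A_j$ is a *grid*, that is, a sum of two finite collinear sets. Its Newton polygon $\Delta_j$ is a point, a segment or a *rectangle* (a parallelogram with orthogonal sides). Its sides are eigenvectors of $\tau_j$. If $m=3$, different $\Delta_j$ have no parallel sides.

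### 3.3. A colouring

Let $\Delta$ be the Newton polygon of a generic member of the pencil. It is two-dimensional. For an edge $\varepsilon$ of $\Delta$, let $A^\varepsilon$ be the part of $A$ supported on $\varepsilon$. If $A_j^\varepsilon\ne0$, it divides $A_j$, by the product form of $A_j$.

The map $A\mapsto A^\varepsilon$ is injective on the pencil. Otherwise two of the $A_j^\varepsilon$ would be non-zero multiples of the same non-monomial polynomial, contradicting coprimality.

At least two $\tau_j$ do not have the direction of $\varepsilon$ as an eigenvector, since the $\tau_j$ span a plane and sum to zero. For these, $A_j^\varepsilon$ is a monomial. Two such monomials span the restricted pencil, so they sit at the two ends of $\varepsilon$. Every other $A_j^\varepsilon$ is a binomial supported at both ends. We conclude:

> Each vertex of $\Delta$ is missed by exactly one $\Delta_j$; call $j$ its *colour*. The ends of an edge have different colours. For every other index $j$, the edge is a side of $\Delta_j$ and has no support point in its interior. The operators $\tau_j$ with these other indices are exactly those having the edge direction as an eigenvector.

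If $m\ge4$, only two colours occur. Indeed, an edge with colours $1,2$ gives $\tau_1\nparallel\tau_4$, while an edge with colours $2,3$ gives $\tau_1\parallel\tau_4$.

We will use one more observation.

(∗) Let $C_j=r_jE^{a_j}+r_j'E^{-a_j}$ with $r_jr_j'\ne0$, and let $a_1,a_2$ be independent. Then $C_1-C_2$ factors along the directions $a_1\pm a_2$ exactly when $r_1r_1'=r_2r_2'$. In that case, after a common rescaling, $C_j=\cos y_j$ with $y_j$ affine. The two directions are orthogonal exactly when $|a_1|^2=|a_2|^2$.

### 3.4. Two colours

Let the colours be $1,2$. Every edge is a side of $\Delta_3$, so $\Delta=\Delta_3$ is a rectangle. Multiply the pencil by an exponential so that $\Delta$ has centre $0$, with vertices $\pm a_1\in\Delta_1$ and $\pm a_2\in\Delta_2$.

For $j\ge3$, the polynomial $A_j$ is supported at these four vertices. Normalise so that $A_3=A_1+A_2$. Then $\operatorname{supp}A_j=\{\pm a_j\}\cup S$ for $j=1,2$, with a common set $S$ in the interior of $\Delta$.

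If $S=\emptyset$, then $A_1,A_2$ are multiples of $\sin(p\pm q)$ with $(p,q)=0$. The combination
$$(1+\lambda)\sin p\cos q+(1-\lambda)\cos p\sin q$$
is a function of $p$ times a function of $q$ only for $\lambda=\pm1$. This is row 2, with one $\tau_j$ zero if $m=3$.

Now let $S\ne\emptyset$. Then $m=3$, since otherwise $A_1$ would be a combination of $A_3$ and $A_4$. If $\Delta_1$ and $\Delta_2$ are both segments, then $S=\{0\}$, and (∗) gives row 3.

Otherwise we may assume that $\Delta_1$ is a rectangle. The segment $[-a_1,a_1]$ is its diagonal, because no other translate of this segment fits in $\Delta$. So its other vertices are $\pm b\in S$, with $|b|^2=|a_1|^2=|a_2|^2$. We claim that $S=\{\pm b\}$, which gives row 4 by (∗).

If $\Delta_2$ is a segment, then $S\subset\mathbb Rb$. The grid of $A_1$ then has no point inside a side, and the claim follows.

Otherwise $\Delta_2$ has vertices $\pm a_2,\pm b'$, with $b'\in S$ and $|b'|^2=|b|^2$. If $b'$ were interior to $\Delta_1$, it would lie strictly between two points of $S\subset\Delta_2$, which is impossible for a vertex. So $b'$ lies on a side of $\Delta_1$. The sides are non-isotropic, so $|\cdot|^2$ takes each value at most twice on a side. Hence $b'=\pm b$.

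After changing signs, $b=\sigma_1a_1+\sigma_2a_2$ with $\sigma_j>0$ and $\sigma_1+\sigma_2<1$. The open side from $b$ to $a_1$ lies outside $\Delta_2$, and the open side from $b$ to $a_2$ lies outside $\Delta_1$. So the two grids lie on $\pm[b,-a_1]$ and on $\pm[b,-a_2]$ respectively.

Further points of $S$ can therefore only be $\pm c$, where $c$ is the crossing of $[b,-a_1]$ and $[-b,a_2]$. The grid property would give $2c=b-a_1$ and $2c=a_2-b$. Then $\sigma_1=\sigma_2=\frac12$, a contradiction. This proves the claim.

### 3.5. Three colours

Here $m=3$, and we normalise so that $A_1+A_2+A_3=0$. Let $v_1,\dots,v_n$ be the vertices of $\Delta$ in cyclic order. Each is a vertex of two of the $\Delta_j$, so $n\le6$. We list the colourings up to symmetry.

**$n=3$.** A parallelogram inside a triangle cannot have a whole edge of the triangle as a side. So the $A_j$ are binomials. This is row 1.

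**$n=4$, colours $1213$.** The polygon $\Delta_3$ has sides $v_1v_2,v_2v_3$, and $\Delta_2$ has sides $v_3v_4,v_4v_1$. Put the origin at the midpoint of $v_1v_3$. Then $-v_2$ lies in the triangle $v_1v_3v_4$, and $-v_4$ lies in the triangle $v_1v_3v_2$. Comparing distances from the line $v_1v_3$ gives $v_4=-v_2$. So $\Delta_2=\Delta_3$, which is impossible.

**$n=5$, colours $12123$.** Here $\Delta_3=v_1v_2v_3v_4$. Choose affine coordinates in which $v_1,\dots,v_5$ are
$$(0,1),\ (0,0),\ (1,0),\ (1,1),\ (r,1+s),\qquad 0<r<1,\ s>0 .$$
The polygon $\Delta_1$ has the vertex $v_2$ and the side $v_4v_5$. Its fourth vertex is $\pm(r-1,s)$, which lies outside $\Delta$. This is impossible.

**$n=6$.** Each colour occurs twice, so the colouring is $121323$ or $123123$. In the first case, the parallelograms $\Delta_3$ and $\Delta_1$ force the disjoint segments $v_1v_3$ and $v_4v_6$ to have the same midpoint as $v_2v_5$. This is impossible.

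In the second case the three main diagonals have a common midpoint, which we take as $0$. Let $a_1,a_2,a_3$ be alternate vertices, with $\pm a_j$ of colour $j$. By convexity,
$$\sum\lambda_ja_j=0,\qquad \sum\lambda_j=2,\qquad 0<\lambda_j<1$$
for suitable $\lambda_j$.

Let $\{j,k,l\}=\{1,2,3\}$. The support of $A_l$ lies on $\pm[a_j,a_k]$, and its two halves differ by the translation $a_j+a_k$. A support point which is not a vertex must cancel against another polynomial. So it is one of the six crossing points of the short diagonals,
$$b_{jk}=(1-\lambda_k)a_j+\lambda_ka_k=-b_{jl}.$$
If no crossing point occurs, (∗) gives row 4.

If $b_{jk}$ occurs, so does $b_{jk}-a_j-a_k$. This point must be either $b_{jl}$, in which case $\lambda_k=\frac12$, or $b_{kl}$, in which case $\lambda_k=\lambda_j$. Apply the same alternative to the new point, noting that two of the $\lambda$'s cannot both equal $\frac12$. Up to order, two cases remain.

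*Case $\lambda=(\frac23,\frac23,\frac23)$.* There are linear functions $y_j$ with sum zero such that $A_j=B_j(y_k-y_l)R_j(y_j)$. Here $B_j(z)$ is a binomial in $e^{\pm iz}$, and $R_j(z)$ is a combination of $e^{\pm iz}$ and $e^{\pm3iz}$.

Changing the sign of all $y_j$ if necessary, the coefficients $r_j$ of $e^{iz}$ in $R_j$ are not all zero. Cancellation of the monomials $e^{-2iy_k}$ gives $\sum r_je^{iy_j}B_j=0$. So all $r_j\ne0$, and the $B_j$ have a common zero. Moving the origin there, we may take $B_j=\sin(y_k-y_l)$ with $(j,k,l)$ cyclic.

Setting $y_k=y_l$ in $\sum A_j=0$ gives $R_k=R_l=:R$. The identity $\sum\sin(y_k-y_l)R(y_j)=0$ holds for $R=\sin z$ and $R=\cos z$. It holds for $\sin3z$ and fails for $\cos3z$, because
$$2\sin(y_2-y_3)\,e^{3iy_1}=i\big(e^{2i(y_1-y_2)}-e^{-2i(y_3-y_1)}\big).$$
This is row 5. The metric conditions express the orthogonality of the sides of the $\Delta_j$.

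*Case $\lambda=(\frac34,\frac34,\frac12)$.* The vertex monomials are $e^{\pm ip\pm2iq}$ and $e^{\pm3ip}$ for suitable $p,q$. The alternative above excludes $b_{31}$ and $b_{32}$, while $b_{13}$ and $b_{23}$ are midpoints. After a translation, $A_1$ and $A_2$ are therefore
$$\pm\sin(p\pm q)\big(R_\pm(2p\mp q)+t_\pm\big),\qquad R_\pm\in\langle\sin,\cos\rangle .$$
Cancellation of $e^{\pm3ip}$ gives $R_+=R_-=:R$. Then
$$-A_3=R(p)\sin2q+(t_++t_-)\cos p\sin q+(t_+-t_-)\sin p\cos q .$$
This must be a function of $p$ times a function of $q$, and $(t_+,t_-)\ne0$ since a crossing point occurs. So either $t_+=t_-$ and $R\propto\cos$, or $t_+=-t_-$ and $R\propto\sin$. Shifting $p$ and $q$ by $\pi/2$ turns the second case into the first. This is row 6, and orthogonality again gives the metric conditions. Theorem 3 is proved. ∎

### 3.6. Limits at infinity

In any dimension, call $w$ *real* if $\Lambda(w)\subset\mathbb R$, and put
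$$L^w(x)=\lim_{t\to+\infty}L(x-itw).$$
This replaces each cotangent in (1) with $\alpha_\nu(w)\neq0$ by $i\operatorname{sgn}\alpha_\nu(w)$. The result is a trigonometric solution whose normals are the $\alpha_\nu$ orthogonal to $w$.

**Corollary 6.** For an irreducible planar solution of lattice type:

(i) if there are at least five normal directions, then $m=3$;

(ii) $L^w\ne0$ for generic real $w$.

*Proof.* If $m\ge4$ we are in row 2, which has four directions. This gives (i).

For (ii), the traceless part of $L^w_w$ is $2i\sum_l\tau_l\max_{\gamma\in\Delta_l}\gamma(w)$. This is a non-zero multiple of $\tau_j$, where $j$ is the colour of the vertex of $\Delta$ maximising $\gamma(w)$. ∎

## 4. Proof of Theorem 2

By (D), we may take every $\alpha_\nu$ in (1) primitive, with $s_\nu\in\{0,\pi/2\}$ and $T=0$. Each mirror $m_\nu=\{E^{\alpha_\nu}=e^{2is_\nu}\}\subset\mathbb T$ is then irreducible and invariant under $x\mapsto-x$. By Theorem 1, $e$ exists and is rational on $\mathbb T$. It is odd, since $L$ is odd.

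Taking residues gives the following rule.

(∗∗) If an operator-valued function commutes with all $L_u$ and has no pole along $m_\nu$, then on $m_\nu$ it commutes with $[\alpha_\nu]$. So it has $\alpha_\nu$ as an eigenvector there.

We will build $H$ from one polar component of $e$, and show that $L_{\nabla\log H}$ is a constant scalar.

### Step 1. The field $e$ has a pole on $\mathbb T$

Suppose instead that $e$ is a Laurent polynomial. Let $w\neq0$ be a real vector such that the normals orthogonal to $w$ span $w^\perp$. Let $d$ be the maximum of $\gamma(w)$ over the support of $e$. Since $e$ is odd, $d\ge0$.

If $d=0$, then $e$ is invariant under translation along $w$. The identity $L_e=I$ forces $\alpha_\nu(e)=0$ on $m_\nu$, and hence everywhere when $\alpha_\nu(w)\neq0$. Then (1) gives $L_ew=0$, which is false.

So $d>0$, and the top part $Y\ne0$ of $e$ satisfies $L^w_Y=0$. By Lemma 5, $Y$ is proportional to $w$. Thus $L^w_w=0$, that is,
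$$\sum_\nu c_\nu\,\lvert\alpha_\nu(w)\rvert\,[\alpha_\nu]=0 .$$
The left side is linear on each chamber of the real arrangement $\{\alpha_\nu^\perp\}$, and we have shown that it vanishes on the edges of the chambers. So it vanishes for all real $w$. The jump of its derivative across $\alpha^\perp$ gives
$$\sum_{\nu:\ \alpha_\nu=\alpha}c_\nu=0\quad\text{for every normal }\alpha. \tag{3}$$

By irreducibility there are two independent non-orthogonal normals. Let $\Pi$ be their plane, and take a generic real $w\in\Pi^\perp$ (so $w=0$ if $N=2$). By (3), $L^w$ consists exactly of the terms of (1) with $\alpha_\nu\in\Pi$. These form an irreducible planar solution. By (3) again, its generic limits at infinity vanish. This contradicts Corollary 6(ii).

### Step 2. Construction of $H$

Let $P$ be an irreducible Laurent polynomial along whose zero set $e$ has a pole. Write $e=v/P^n$, with $v$ regular and non-zero at generic points of $P=0$. Closedness of $(e,dx)$ makes $v$ proportional to $\nabla P$ there. Also $L_v=P^nI$.

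The set $P=0$ is not a mirror $m_\nu$. Otherwise $L_v$ would have a pole, since $|\alpha_\nu|^2\ne0$. Hence
$$L_{\nabla P}=0\quad\text{on }P=0. \tag{4}$$

Put $H=P(x)P(-x)$. In case (R), multiply this by its complex conjugate, so that $H$ is real on $\mathbb R^N$. Then $H$ is even, and each of its irreducible factors defines a polar component of $e$. By (4),
$$M:=L_{\nabla\log H}$$
has poles only along mirrors, and these are at most simple.

So $\delta M$ is a Laurent polynomial, where $\delta=\prod_\nu(E^{\alpha_\nu}-e^{2is_\nu})$. Newton polytopes add under multiplication, and $H\cdot\delta M=\delta L_{\nabla H}$. Hence, entry by entry,
$$\operatorname{Newt}(\delta M)\subset\operatorname{Newt}(\delta). \tag{5}$$

The residue of $M$ along $m_\nu$ is $c_\nu k_\nu[\alpha_\nu]$, where
$$k_\nu=(\partial_{\alpha_\nu}\log H)|_{m_\nu}.$$
Thus $k_\nu$ is regular away from the other mirrors.

### Step 3. The functions $k_\nu$ have no poles

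Let $X\subset V$ be a codimension two intersection of mirrors. We may assume that $H$ vanishes along $X$ to some order $d\ge1$, since otherwise no $k_\nu$ has a pole along $X$.

Let $\Pi$ be the plane orthogonal to $X$. Choose a generic $x_0\in X$, real in case (R). For $y\in\Pi$, let $H_d(y)$ be the lowest homogeneous term of $H(x_0+y)$. Put
$$L^0_u(y)=\lim_{\epsilon\to0}\epsilon L_u(x_0+\epsilon y)=\sum_{m_\nu\supset X}c_\nu\frac{\alpha_\nu(u)}{\alpha_\nu(y)}[\alpha_\nu].$$
These operators commute, and
$$L^0_y(y)=G_X,\qquad L^0_u(y)\,y=G_Xu .$$

If exactly two mirrors contain $X$, then $G_X$ is invertible on $\Pi$. If at least three do, their normals are eigenvectors of $G_X$, as in (∗∗), so $G_X$ is scalar on $\Pi$. Thus $G_X$ is either invertible on $\Pi$ or zero.

Derivatives of $H$ along $X$ vanish on $X$ to order at least $d$. Hence
$$\epsilon^2M(x_0+\epsilon y)\longrightarrow L^0_{\nabla\log H_d}(y).$$
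This limit therefore has at most simple poles, and only on the lines $\alpha_\nu(y)=0$.

Let $\ell(y)$ be a linear factor of $H_d$, and let $y_0\ne0$ satisfy $\ell(y_0)=0$. The vector $\ell$ is not proportional to the normal of a mirror through $X$, since that would give a double pole. Therefore $L^0_\ell(y_0)=0$. Applying this to $y_0$ gives $G_X\ell=0$, so $G_X=0$. In case (C) this is a contradiction, and Step 3 is complete.

**Claim.** In case (R), $\ell$ is isotropic.

Suppose not. Then $\ell,y_0$ form a basis of $\Pi$, so $L^0_u(y_0)=0$ for all $u$. The cubes of at most four pairwise independent vectors in a plane are linearly independent. So at least five mirrors contain $X$.

We first show that $\Pi$ carries a planar solution. Let $u\in\Pi^\perp$. Then $L_u$ has no pole along the mirrors through $X$, so $L_u$ and $Mu=L_u\nabla\log H$ are holomorphic near $x_0$. By (∗∗), $L_u(x_0)$ is scalar on $\Pi$. The terms of degree $d-1$ in $L_u\nabla H=H\cdot Mu$ give $L_u(x_0)\nabla H_d=0$, so this scalar is zero. As $x_0$ is generic, $L_u\Pi=0$ on $X$.

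Pass to infinity along $X$ in a generic real direction $w\in\Pi^\perp$. The operator $L^w_u$ is constant, so $L^w_u\Pi=0$ for all $u\in\Pi^\perp$. Hence $L^w$ restricts to a planar solution on $\Pi$. It has at least five normal directions, so it is irreducible. By Corollary 6(i), it has the form (2) with $m=3$ and $A_1+A_2+A_3=0$.

Let $A_j^0$ be the lowest homogeneous term of $A_j$ at the projection of $x_0$ to $\Pi$. As a 1-form on $\Pi$, the traceless part of $L^0$ is $\sum\tau_j\,d\log A^0_j$. Evaluating it on $y$ and using $G_X=0$ gives $\sum\tau_j\deg A_j^0=0$. So the three degrees are equal, and $\sum A^0_j=0$. With $\rho=A_1^0/A_3^0$, the traceless part of $L^0$ is
$$\Big(\frac{\tau_1}{\rho}+\frac{\tau_2}{1+\rho}\Big)d\rho . \tag{6}$$
This form has poles, so $\rho$ is not constant.

Since $L^0_u(y)y=0$, the operator $(1+\rho)\tau_1+\rho\tau_2$ is proportional to $[y]_0$. In isotropic coordinates $y=(z_1,z_2)$, the components of $[y]_0$ are $z_1^2$ and $z_2^2$. So $\rho$ is a Möbius function of $(z_1/z_2)^2$, and its only critical directions are isotropic. Hence (6) does not vanish at the non-isotropic point $y_0$. This contradicts $L^0(y_0)=0$ and proves the claim.

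Now $H_d$ is real and has only isotropic factors, so it is a multiple of $(y,y)^{d/2}$. Thus $\partial_{\alpha_\nu}H_d=0$ on $\alpha_\nu(y)=0$. This holds for a Zariski dense set of points $x_0\in X$. So, on any mirror $m_\nu\supset X$, the function $\partial_{\alpha_\nu}H$ vanishes along $X$ to order at least $d$, while $H$ vanishes to order exactly $d$. Hence $k_\nu$ has no pole along $X$.

### Step 4. Conclusion

By Step 3, $k_\nu$ is a Laurent polynomial on $m_\nu$. Let $\delta_\nu$ be $\delta$ with its $\nu$-th factor removed. On $m_\nu$, the matrix $\delta M$ is a non-zero constant times $k_\nu\delta_\nu[\alpha_\nu]$.

The Newton polytope of $\delta_\nu|_{m_\nu}$ is the whole projection of $\operatorname{Newt}(\delta)$ along $\alpha_\nu$. So (5) forces $k_\nu$ to be constant. But $k_\nu$ is odd, because $H$ is even and $-m_\nu=m_\nu$. Hence $k_\nu=0$.

Thus $M$ has no poles, and by (5) it is constant. By (∗∗), every normal is an eigenvector of the symmetric operator $M$. Irreducibility gives $M=\kappa I$. Finally,
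$$\nabla\log H=Me=\kappa e ,$$
and $\kappa\neq0$ because $H$ is not constant. This proves the formula, with $c_0=1/\kappa$.

### Step 5. Sharpness of (D)

On $\mathbb R^2$ put $a=\sqrt2\,x^1$, $b=x^2$, $\alpha=(a+b)/2$ and $\beta=(a-b)/2$. We identify linear functions with their gradients. Consider
$$F=\tfrac49\big(f(3\alpha)+f(3\beta)\big)-4\big(f(\alpha)+f(\beta)\big)-f(\alpha+\beta)+2f(\alpha-\beta).$$
This function is pure, real and irreducible. Its vectors are primitive or three times primitive in $\mathbb Z\alpha+\mathbb Z\beta$.

With $p=a+b$, $q=a-b$ and $g(z)=-2\sin z/(1+2\cos z)$, we have
$$L_u=g(p)\,p(u)[p]+g(q)\,q(u)[q]-\cot a\cdot a(u)[a]+2\cot b\cdot b(u)[b].$$
Put $\xi=\cos a$, $\eta=\cos b$ and $D=4\eta^2+\xi\eta-2\xi^2$. Define $e$ by
$$a(e)=-\frac{(2\xi+\eta)\sin a}{2D},\qquad b(e)=\frac{(\xi+2\eta)\sin b}{2D}.$$
Then $p(e)=-(1+2\cos p)\sin q/(2D)$, and likewise with $p$ and $q$ exchanged. So
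$$g(p)\,p(e)=g(q)\,q(e)=\frac{\sin p\sin q}{D}=\frac{\eta^2-\xi^2}{D}.$$
Since $[p]+[q]=2[a]+2[b]$, this gives $L_e=\frac12[a]+[b]=I$. In dimension two this already implies that the $L_u$ commute. So $F$ is a solution with identity field $e$.

We have
$$(e,dx)=\frac{(2\xi+\eta)\,d\xi-2(\xi+2\eta)\,d\eta}{4D}.$$
Its residues along the two curves $8\eta=(-1\pm\sqrt{33})\,\xi$ are
$$-\frac18\Big(1\pm\frac3{\sqrt{33}}\Big).$$
Their ratio $(7+\sqrt{33})/4$ is irrational. All residues of $c_0\,d\log H$ lie in $c_0\mathbb Z$, so $e$ is not of the form $c_0\nabla\log H$ for any meromorphic $H$. This completes the proof of Theorem 2. ∎

In particular, the formula of [1, Theorem 8.5] does not extend to all pure solutions.
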